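\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RG}{\mathbf{RG}(\C)}
\newcommand{\RGB}{\mathbf{RG}_B(\C)}
\newcommand{\PXB}{\mathbf{PXMod}_B(\C)}
\newcommand{\XB}{\mathbf{XMod}_B(\C)}
\newcommand{\Ext}{\mathbf{Ext}}
\newcommand{\SH}{\ensuremath{\mathrm{(SH)}}}
\newcommand{\UA}{\ensuremath{\mathrm{(UA)}}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\title[Higher central extensions and the Peiffer commutator]{Higher central extensions and the Peiffer commutator in arbitrary semi-abelian categories}
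\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in every semi-abelian category, an extension $f\colon X\to Y$ of internal precrossed modules is central relative to crossed modules if and only if the Peiffer commutator $\langle K[f],X\rangle$ is trivial. This was known under the additional condition (UA). It is the first case of an explicit formula for the centralization of $n$-fold extensions, valid for all $n$ and again with no additional condition. We determine exactly when this formula reduces to binary Peiffer commutators, and we obtain Hopf formulas in all degrees. Over the trivial base we get a commutator description of the higher central extensions of any semi-abelian category, without the ``Smith is Huq'' condition.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Fix a semi-abelian category $\C$ \cite{JMT,BB} and an object $B$ of $\C$. A \emph{reflexive graph} over $B$ is a pair of arrows $d,c\colon \wh X\to B$ with a common section $e$. These graphs form an exact Mal'tsev category $\RGB$, which is equivalent to the category $\PXB$ of \emph{internal precrossed modules} over $B$ \cite{J03}. The precrossed module of a graph is the kernel $X=K[d]$, equipped with the restriction $\partial$ of $c$ and with the conjugation action of $B$, so that $\wh X=X\rtimes B$. Internal groupoids correspond to \emph{crossed modules}, which form a Birkhoff subcategory $\XB$.

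We move freely between the two descriptions. We regard $B$ as a subobject of $\wh X$ via $e$, and we put $X^c=K[c]$. By protomodularity,
\[
\wh X=X\vee B=X^c\vee B .
\]
The \emph{normal precrossed submodules} of $X$ are the normal subobjects of $\wh X$ contained in $X\wedge X^c$. The notation $\wh X$, $X$, $X^c$ is also used in the category $\RG$ of all reflexive graphs, whose morphisms may change the object of objects.

Cigoli, Duvieusart, Gran and Mantovani \cite[Theorem 2.6]{CDGM} showed that an extension $f\colon X\to Y$ in $\PXB$ is $\XB$-central, in the sense of \cite{JK}, exactly when the Peiffer commutator $\langle K[f],X\rangle$ of \cite{CMM} vanishes. They also treated double extensions \cite[Theorem 4.1]{CDGM}. Both results assume the condition \UA: two actions on the same object coincide as soon as they agree along both legs of an extremal epimorphic cospan. This condition implies the ``Smith is Huq'' condition \SH\ \cite{Cig}, and it fails for loops and for non-associative algebras. Our purpose is to remove it and to pass to all dimensions. We first recall the two notions needed to state the result.

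The \emph{Higgins commutator} $[A_1,\dots,A_k]$ of $k\geq2$ subobjects of an object $E$ is defined as follows. Consider the $k$ endomorphisms of $A_1+\dots+A_k$ that are zero on one summand and the identity on the others. Intersect their kernels, and take the image in $E$. We use the following rules; see \cite[Section 2]{HV} for (H1)--(H5) and \cite{MM} for (H6).
\begin{itemize}
\item[(H1)] Commutators are symmetric and monotone, and they vanish if one entry does.
\item[(H2)] $g[A_1,\dots,A_k]=[g(A_1),\dots,g(A_k)]$ for any arrow $g$ with domain $E$.
\item[(H3)] $[[A_1,\dots,A_j],A_{j+1},\dots,A_k]\leq[A_1,\dots,A_k]$ for $2\leq j<k$.
\item[(H4)] $[A_1,A_1,A_2,\dots,A_k]\leq[A_1,A_2,\dots,A_k]$ for $k\geq 2$.
\item[(H5)] $[A\vee A',A_2,\dots,A_k]$ is the join of $[A,A_2,\dots,A_k]$, $[A',A_2,\dots,A_k]$ and $[A,A',A_2,\dots,A_k]$.
\item[(H6)] A subobject $A$ is normal in $E$ if and only if $[A,E]\leq A$.
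\end{itemize}
It is convenient to write
\[
[A_1,\dots,A_k]^+=[A_1,\dots,A_k]\vee[A_1,\dots,A_k,E].
\]
When a reflexive graph is under consideration, the ambient object $E$ is $\wh X$ unless we say otherwise. For normal subobjects $K$ and $L$, the object $[K,L]^+$ is the normalization of the Smith commutator of the associated equivalence relations \cite[Theorem 4.16]{HV}. Thus \SH\ says that $[K,L]=0$ implies $[K,L]^+=0$ for normal $K$ and $L$. Moreover, by \cite{Ped},
\begin{equation}\label{eq:groupoid}
\text{a reflexive graph is a groupoid if and only if }[X,X^c]^+=0 .
\end{equation}

Now let $\A$ be an exact Mal'tsev category and put $[n]=\{1,\dots,n\}$. An \emph{$n$-fold extension} in $\A$ is a functor $S\mapsto F_S$ on the poset of subsets of $[n]$ such that
\[
F_S\to\lim_{T\supsetneq S}F_T
\]
is a regular epimorphism for every $S\neq[n]$. We call $F_\emptyset$ its \emph{top vertex}. These cubes form a full subcategory $\Ext^n(\A)$ of the functor category, with $\Ext^0(\A)=\A$. Every face of an extension is an extension. In particular, for $n\geq1$, the cube $F$ is an arrow $f\colon F^0\to F^1$ of $\Ext^{n-1}(\A)$, from the face $n\notin S$ to the face $n\in S$. The vertexwise pullback of $f$ along any arrow of $\Ext^{n-1}(\A)$ is again an $n$-fold extension. For these facts see \cite{EGV,EGoV,E14}.

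Centrality with respect to a Birkhoff subcategory is defined by induction \cite{JK,EGV,E14}. The central $0$-fold extensions are the objects of that subcategory. An $n$-fold extension $f\colon F^0\to F^1$ is \emph{trivial} if the naturality square at $f$ of the reflection onto central $(n-1)$-fold extensions is a pullback. It is \emph{central} if its pullback along some $n$-fold extension with codomain $F^1$ is trivial. The reflection onto central $n$-fold extensions is called \emph{centralization}.

Let $F$ be an $n$-fold extension in $\PXB$ with top vertex $X$. Write $K_i$ for the kernel of $F_\emptyset\to F_{\{i\}}$, and $K_I=\bigwedge_{i\in I}K_i$. Our main result, Theorem \ref{thm:main}, says that $F$ is centralized by dividing $X$ by
\begin{equation}\label{eq:L}
L(F)=\langle K_{[n]},X\rangle\ \vee\bigvee_{\substack{I_1\sqcup\dots\sqcup I_k=[n]\\ k\geq2}}[K_{I_1},\dots,K_{I_k}]^+ .
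\end{equation}
Here the join runs over the partitions of $[n]$ into at least two non-empty blocks. For $n=1$ there is no such partition, and we obtain the theorem of \cite{CDGM} without \UA\ and without \SH.

Several cases of this problem have been treated before. For reflexive graphs and $n\leq2$, Duvieusart and Gran \cite{DG} characterized centrality by Smith commutators. For precrossed modules of groups, all dimensions are covered by \cite[Section 9]{EGV}, where commutators are also computed by induction on kernel pairs. When $B=0$, centrality is relative to the abelian objects of $\C$. In that case Rodelo and Van der Linden \cite{RV12} characterized it in all dimensions by binary commutators under \SH, and showed that their criterion fails for loops. Without \SH, the case $B=0$, $n=2$ is due to Hartl and Van der Linden \cite[Proposition 4.18]{HV}. To our knowledge, the idea that higher Higgins commutators should give the answer for $B=0$ and all $n$ was put forward as a conjecture by Rodelo and Van der Linden (see \cite{RV12,RV16}). We know of no earlier proof for $n\geq3$. More recently, Gran, Gray and Volpe \cite{GGV} used Higgins commutators, in arbitrary semi-abelian categories, to describe the one-fold central extensions relative to nilpotent objects.

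In the next section we express the Peiffer commutator through Higgins commutators and prove the main theorem. In the third section we find a necessary and sufficient condition for \eqref{eq:L} to reduce to binary Peiffer commutators (Theorem \ref{thm:binary}), and we show that in general none of its terms can be omitted. The last section gives Hopf formulas in all degrees (Theorem \ref{thm:hopf}).

\section{Main result}

We begin with two elementary lemmas.

\begin{lemma}\label{lem:basic}
Let $A_1,\dots,A_k$, with $k\geq2$, be subobjects of $E$.
\begin{itemize}
\item[(a)] A commutator having subobjects of $A_1,\dots,A_k$ among its entries, in $k$ different places, is contained in $[A_1,\dots,A_k]^+$.
\item[(b)] $[A_1,\dots,A_k]^+$ is normal in $E$. It is contained in every normal subobject that contains one of the $A_j$.
\item[(c)] If $E=A_1\vee A_2\vee A$, then $[A_1,A_2]^+=[A_1,A_2]\vee[A_1,A_2,A]$.
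\end{itemize}
\end{lemma}

\begin{proof}
For (a), enlarge all the other entries to $E$ and use (H4).

For (b), expand $[[A_1,\dots,A_k]^+,E]$ by (H5) and remove the inner brackets by (H3). Each term obtained is covered by (a), so (H6) applies. The second assertion follows from (H1) and (H2), applied to the quotient by the given normal subobject.

For (c), expand $[A_1,A_2,A_1\vee A_2\vee A]$ by (H5) and remove repeated entries by (H4).
\end{proof}

\begin{lemma}\label{lem:retract}
Let $E=M\vee A$ with $M$ normal in $E$. If $r\colon E\to A$ is the identity on $A$ and zero on $M$, then $K[r]=M$.
\end{lemma}

\begin{proof}
The composite $A\to E\to E/M$ is a regular epimorphism, and the arrow $E/M\to A$ induced by $r$ is a retraction of it. Hence both are isomorphisms.
\end{proof}

Let $M$ and $N$ be precrossed submodules of $X$. Each acts on the other through $B$, and the semi-direct products $M\rtimes N$ and $N\rtimes M$ are again precrossed modules. The \emph{Peiffer commutator} $\langle M,N\rangle$ is the image in $X$ of the join of the kernels of the canonical arrows
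\[
M\rtimes N\longleftarrow M+_{\mathsf{PX}}N\longrightarrow N\rtimes M,
\]
where $M+_{\mathsf{PX}}N$ is the coproduct in $\PXB$ \cite[Section 3.1]{CMM}. Because this coproduct is not formed in $\C$, the Peiffer commutator contains ternary terms involving $B$. These terms are what makes \UA\ unnecessary.

We write $\wh M$ for the subgraph of $\wh X$ corresponding to $M$, and $M^c=\wh M\wedge X^c$.

\begin{prop}\label{prop:peiffer}
For precrossed submodules $M$ and $N$ of $X$ we have, in $\wh X$,
\[
\langle M,N\rangle=[M,N^c]\vee[M,N^c,B]\vee[M^c,N]\vee[M^c,N,B].
\]
In particular, if $K$ and $K'$ are normal precrossed submodules of $X$, then
\begin{gather*}
\langle X,X\rangle=[X,X^c]^+,\qquad \langle K,X\rangle=[K,X]^+\vee[K,X^c]^+,\\
\langle K,K'\rangle=[K,K']\vee[K,K',B].
\end{gather*}
\end{prop}

\begin{proof}
We first identify the graph of $M\rtimes N$. Let $T$ be the pullback of $d\colon\wh M\to B$ and $c\colon\wh N\to B$. Make it a reflexive graph with domain $(x,y)\mapsto d(y)$, codomain $(x,y)\mapsto c(x)$ and unit $(e,e)$. The kernel of the domain map is the pullback of $d\colon\wh M\to B$ along $\partial\colon N\to B$, which is $M\rtimes N$. Conjugation along $(e,e)$ is the $B$-action for which both projections, to $\wh M$ and to $N$, are equivariant. This action and the restriction of the codomain map are precisely the precrossed module structure of \cite[Section 3.1]{CMM}. The injections of $M$ and $N$ correspond to the graph morphisms $(1,ed)\colon\wh M\to T$ and $(ec,1)\colon\wh N\to T$.

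The graph of $M+_{\mathsf{PX}}N$ is the pushout $P=\wh M+_B\wh N$ of the two units. The kernel of $M+_{\mathsf{PX}}N\to M\rtimes N$ is therefore the kernel of
\[
(r_1,r_2)\colon P\to\wh M\times\wh N,\qquad r_1=[1,ec],\quad r_2=[ed,1].
\]
The arrows $r_1$ and $r_2$ are retractions of the coprojections. We view $\wh M$ and $\wh N$ as subobjects of $P$, so that $P=M\vee N^c\vee B$. By Lemma \ref{lem:basic}, applied in $P$,
\[
W=[M,N^c]\vee[M,N^c,B]=[M,N^c]^+
\]
is normal in $P$. We claim that $W$ is the kernel of $(r_1,r_2)$.

Since $r_1(N^c)=0$ and $r_2(M)=0$, both retractions factor through $P'=P/W$. Hence $\wh M$ and $\wh N$ are also subobjects of $P'$. Expand $[M,P']=[M,M\vee N^c\vee B]$ by (H5). The terms with an entry $N^c$ vanish, by Lemma \ref{lem:basic}(a). The other terms lie in $[M,\wh M]\leq M$. Thus $M$ is normal in $P'=M\vee\wh N$, and Lemma \ref{lem:retract} shows that it is the kernel of $r_2\colon P'\to\wh N$. As $r_1$ is monic on $M$, the arrow $(r_1,r_2)$ has trivial kernel in $P'$. This proves the claim.

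By (H2), the image of $W$ in $\wh X$ is $[M,N^c]\vee[M,N^c,B]$. Exchanging $M$ and $N$ gives the other two terms. Finally, if $K$ is normal, then $d$ and $c$ agree on $\wh K=K\vee B$, so $K^c=K$. The special cases now follow from Lemma \ref{lem:basic}(c).
\end{proof}

\begin{rem}
The object $W$ is a weighted commutator in the sense of \cite{GJU}, and its decomposition into a binary and a ternary part is an instance of the formula of Martins-Ferreira and Van der Linden \cite{MV}. What we need here is its identification with one half of the Peiffer commutator. Together with \eqref{eq:groupoid}, the proposition shows that $X$ is a crossed module if and only if $\langle X,X\rangle=0$, which was proved in \cite{CMM} under \SH. A related description of crossed modules, by twisted commutators, is given in \cite{DV}.
\end{rem}

For the induction it is better to replace \eqref{eq:L} by a more redundant join. Let $D,D',K_1,\dots,K_n$, with $n\geq0$, be normal subobjects of an object $E$. Put $K_I=\bigwedge_{i\in I}K_i$, with $K_\emptyset=E$. We call \emph{admissible} any commutator
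\begin{equation}\label{eq:adm}
[D\wedge K_{I_1},\,D'\wedge K_{I_2},\,K_{I_3},\dots,K_{I_k}],\qquad k\geq2,\quad I_1\cup\dots\cup I_k=[n].
\end{equation}
The sets $I_j$ may overlap and may be empty. We write
\[
\Gamma(D,D';K_1,\dots,K_n)
\]
for the join of the admissible commutators. By (H4) it suffices to use those in which $I_3,\dots,I_k$ are distinct, so this is a finite join. It is symmetric in the $K_i$, and for $n=0$ it equals $[D,D']^+$.

Adding an entry $E$ preserves admissibility. Hence, by Lemma \ref{lem:basic}(b), this join is a normal subobject of $E$ contained in $D\wedge D'\wedge K_{[n]}$. Deleting the index $n$ from all the $I_j$ can only enlarge \eqref{eq:adm}. So, for $n\geq1$,
\begin{equation}\label{eq:decreasing}
\Gamma(D,D';K_1,\dots,K_n)\leq K_n\wedge\Gamma(D,D';K_1,\dots,K_{n-1}).
\end{equation}
The key point is that a splitting turns this inequality into an equality.

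\begin{lemma}\label{lem:split}
Let $\eps$ be an idempotent endomorphism of $E$ with kernel $N$. Suppose that $\eps$ maps each of $D,D',K_1,\dots,K_n$ into itself, and put
\[
G=\Gamma(D,D';K_1,\dots,K_n),\qquad G'=\Gamma(D,D';K_1,\dots,K_n,N).
\]
Then $G=G'\vee\eps(G)$ and $G'=N\wedge G$.
\end{lemma}

\begin{proof}
If $\eps(A)\leq A$, then $A\to\eps(A)$ is a split epimorphism with kernel $A\wedge N$. By protomodularity,
\begin{equation}\label{eq:split}
A=(A\wedge N)\vee\eps(A).
\end{equation}
This applies to every entry of an admissible commutator $T=[A_1,\dots,A_k]$ for $G$. By (H5), $T$ is a join of commutators in which each $A_j$ is replaced by $A_j\wedge N$, by $\eps(A_j)$, or by both.

One of these commutators is $[\eps(A_1),\dots,\eps(A_k)]=\eps(T)$. Each of the others has at least one entry $A_j\wedge N$. In such a commutator, enlarge every entry $\eps(A_j)$ to $A_j$. If two entries come from $A_1$, enlarge one of them by omitting the intersection with $D$. Do the same for $A_2$ and $D'$. All the index sets $I_j$ still occur, and so does $N$, so the result is admissible for $G'$.

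Therefore $G\leq G'\vee\eps(G)$. Conversely, $\eps(G)\leq G$ by (H1) and (H2), and $G'\leq N\wedge G$ by \eqref{eq:decreasing}. This gives the first equality. The second follows from Lemma \ref{lem:retract}, applied to the retraction $\eps\colon G\to\eps(G)$ and the normal subobject $G'$.
\end{proof}

From now on $\A$ denotes either $\RGB$ or $\RG$, and centrality is relative to groupoids. Let $F$ be an $n$-fold extension in $\A$ whose top vertex has $\wh X$ as object of arrows. Let $K_i\leq\wh X$ be the kernel of the arrow part of $F_\emptyset\to F_{\{i\}}$. Over a fixed base, this agrees with the notation of \eqref{eq:L}. We define
\[
\Gamma(F)=\Gamma(X,X^c;K_1,\dots,K_n),
\]
and we also write $\Gamma(f)$ when $F$ is seen as an arrow $f\colon F^0\to F^1$. A morphism of cubes and the arrow part of its top component are denoted by the same letter.

We call $K_I$, $X\wedge K_I$ and $X^c\wedge K_I$, for $I\subseteq[n]$, the \emph{basic subobjects} of $F$. A morphism $u\colon F\to F'$ maps each basic subobject into the corresponding one, so $u(\Gamma(F))\leq\Gamma(F')$. By (H2), equality holds if each basic subobject is mapped onto the corresponding one.

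If $M$ is normal in $\wh X$ and $M\leq X\wedge X^c\wedge K_{[n]}$, we write $F/M$ for the cube obtained by replacing $\wh X$ with $\wh X/M$. It is an $n$-fold extension, since the comparison arrow at the top vertex factors through the quotient.

\begin{lemma}\label{lem:images}
Let $F$ be an $n$-fold extension in $\A$.
\begin{itemize}
\item[(a)] The quotient $F\to F/M$ maps each basic subobject onto the corresponding one. Hence it maps $\Gamma(F)$ onto $\Gamma(F/M)$.
\item[(b)] If $n\geq1$, the same holds for $f\colon F^0\to F^1$. Hence $f(\Gamma(F^0))=\Gamma(F^1)$.
\item[(c)] Let $f'$ be the pullback of $f$ along an $n$-fold extension $g$, and let $g'$ be the projection to $F^0$. Then $g'(\Gamma(f'))=\Gamma(f)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The basic subobjects of $F$ are the inverse images of those of $F/M$.

(b) The three functors $\A\to\C$ sending a graph to $\wh X$, to $X$ and to $X^c$ preserve pullbacks and regular epimorphisms. They therefore preserve $n$-fold extensions. So it suffices to prove the following: if $H$ is an $n$-fold extension in $\C$ and $I\subseteq[n-1]$, then $K_I(H^0)\to K_I(H^1)$ is a regular epimorphism.

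This is clear for $I=\emptyset$. Otherwise, put
\[
\Lambda^0=\lim_{\emptyset\neq T\subseteq I}H_T,\qquad\Lambda^1=\lim_{\emptyset\neq T\subseteq I}H_{T\cup\{n\}}.
\]
The two objects in question are the kernels of $H_\emptyset\to\Lambda^0$ and of $H_{\{n\}}\to\Lambda^1$. The face of $H$ indexed by the subsets of $I\cup\{n\}$ is an extension, so $H_\emptyset\to H_{\{n\}}\times_{\Lambda^1}\Lambda^0$ is a regular epimorphism. Our arrow is its pullback along the arrow $K_I(H^1)\to H_{\{n\}}\times_{\Lambda^1}\Lambda^0$ whose components are the inclusion and $0$.

(c) Consider a basic subobject of $f'$ with index set $I$. If $n\notin I$, it is mapped onto the corresponding subobject of $f$ by (b), applied to the $n$-fold extension $g'$. If $n\in I$, it consists of the pairs $(0,x)$ with $x$ in the corresponding subobject of $f$, and $g'$ restricts to an isomorphism.
\end{proof}

Let $p_1,p_2\colon Eq[f]\to F^0$ be the kernel pair of an $n$-fold extension $f$, and let $\delta$ be the diagonal. Then $\eps=\delta p_1$ is an idempotent endomorphism of the $(n-1)$-fold extension $Eq[f]$, so it maps each basic subobject into itself. Its kernel is $K[p_1]$. Lemmas \ref{lem:split} and \ref{lem:images}(c) give
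\begin{equation}\label{eq:kp}
\begin{gathered}
\Gamma(Eq[f])=\Gamma(p_1)\vee\eps(\Gamma(Eq[f])),\qquad \Gamma(p_1)=K[p_1]\wedge\Gamma(Eq[f]),\\
p_2(\Gamma(p_1))=\Gamma(f).
\end{gathered}
\end{equation}
Since $p_2$ is monic on $K[p_1]$, it restricts to an isomorphism $\Gamma(p_1)\cong\Gamma(f)$.

\begin{prop}\label{prop:graphs}
Let $n\geq0$. An $n$-fold extension $F$ in $\RGB$ or in $\RG$ is central if and only if $\Gamma(F)=0$. Its centralization is $F/\Gamma(F)$.
\end{prop}

\begin{proof}
For each $n$, the second assertion follows from the first. Indeed, $\Gamma(F/\Gamma(F))=0$ by Lemma \ref{lem:images}(a), and any morphism $F\to F'$ with $\Gamma(F')=0$ vanishes on $\Gamma(F)$. For $n=0$ the first assertion is \eqref{eq:groupoid}. Let $n\geq1$, and assume both assertions for $n-1$.

We first describe the trivial extensions $f\colon F^0\to F^1$. The horizontal arrows of the naturality square are the quotients $F^i\to F^i/\Gamma(F^i)$, which are identities away from the top vertex. Evaluation at the top vertex preserves limits in $\Ext^{n-1}(\A)$, since the constant cube functor is left adjoint to it. So the square is a pullback if and only if it is one at the top vertex.

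There the quotients are identities on the objects of objects. By protomodularity, the square is then a pullback if and only if the arrow $\Gamma(F^0)\to\Gamma(F^1)$ between their kernels is invertible. This arrow is a regular epimorphism by Lemma \ref{lem:images}(b). Hence
\begin{equation}\label{eq:trivial}
f\text{ is trivial if and only if }K_n\wedge\Gamma(F^0)=0 .
\end{equation}

Suppose that $f$ is central, and let $f'$ be a trivial pullback of $f$ along an $n$-fold extension. By \eqref{eq:trivial} and \eqref{eq:decreasing} we have $\Gamma(f')=0$. Lemma \ref{lem:images}(c) then gives $\Gamma(f)=0$.

Conversely, suppose that $\Gamma(f)=0$. By \eqref{eq:kp},
\[
K[p_1]\wedge\Gamma(Eq[f])=\Gamma(p_1)\cong\Gamma(f)=0 .
\]
By \eqref{eq:trivial}, the pullback $p_1$ of $f$ along itself is trivial. Thus $f$ is central.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
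Let $\C$ be any semi-abelian category, $B$ an object of $\C$, and $n\geq1$. An $n$-fold extension $F$ of precrossed $B$-modules, with top vertex $X$ and kernels $K_1,\dots,K_n$, is $\XB$-central if and only if
\[
\langle K_1\wedge\dots\wedge K_n,X\rangle=0
\]
and, for every partition of $[n]$ into $k\geq2$ non-empty blocks $I_1,\dots,I_k$,
\[
[K_{I_1},\dots,K_{I_k}]=0=[K_{I_1},\dots,K_{I_k},X\rtimes B].
\]
The centralization of an arbitrary $F$ is $F/L(F)$, with $L(F)$ as in \eqref{eq:L}.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:graphs}, it suffices to show that $\Gamma(F)=L(F)$. Since the base is fixed, $K_I\leq X\wedge X^c$ for every non-empty $I$. So the commutators attached to partitions in \eqref{eq:L} are admissible. By Proposition \ref{prop:peiffer},
\[
\langle K_{[n]},X\rangle=[X,K_{[n]}]^+\vee[K_{[n]},X^c]^+
\]
is also a join of admissible commutators. Hence $L(F)\leq\Gamma(F)$.

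Conversely, let $T$ be an admissible commutator \eqref{eq:adm}, with $D=X$ and $D'=X^c$. Shrinking the sets $I_j$ enlarges $T$, so we may assume that they are pairwise disjoint. The non-empty ones then form a partition of $[n]$.

If this partition has at least two blocks, Lemma \ref{lem:basic}(a) shows that $T$ lies in the corresponding term of \eqref{eq:L}. If it has a single block, then one entry of $T$ is $K_{[n]}$, and at least one of $I_1$, $I_2$ is empty. So another entry is $X$ or $X^c$, and Lemma \ref{lem:basic}(a) gives $T\leq\langle K_{[n]},X\rangle$.
\end{proof}

We single out the cases $n=1$ and $B=0$. The first also follows from Proposition \ref{prop:peiffer} combined with the Smith commutator criterion of \cite{DG}.

\begin{coro}\label{cor:one}
In any semi-abelian category, an extension $f\colon X\to Y$ of precrossed $B$-modules is central if and only if $\langle K[f],X\rangle=0$. Its centralization is $X/\langle K[f],X\rangle\to Y$.
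\end{coro}

\begin{coro}\label{cor:ab}
In any semi-abelian category, an $n$-fold extension with top vertex $X$, where $n\geq1$, is central relative to the abelian objects if and only if all the commutators
\[
[K_{I_1},\dots,K_{I_k}]\quad(k\geq2),\qquad[K_{I_1},\dots,K_{I_k},X]\quad(k\geq1)
\]
vanish, where $\{I_1,\dots,I_k\}$ ranges over the partitions of $[n]$. It is centralized by dividing $X$ by their join.
\end{coro}

\begin{proof}
For $B=0$, precrossed modules are the objects of $\C$ and crossed modules are the abelian objects. Moreover $\wh X=X=X^c$, so $\langle K_{[n]},X\rangle=[K_{[n]},X]$ by Proposition \ref{prop:peiffer}.
\end{proof}

\section{Double central extensions and binary commutators}

For an $n$-fold extension $F$ in $\PXB$, with $n\geq1$, consider the join of binary Peiffer commutators
\[
J(F)=\langle K_{[n]},X\rangle\vee\bigvee_{\emptyset\neq I\subsetneq[n]}\langle K_I,K_{[n]\setminus I}\rangle .
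\]
By Proposition \ref{prop:peiffer}, $J(F)$ is the join of the commutators $[A,A']$ and $[A,A',B]$, where $(A,A')$ ranges over the pairs
\begin{equation}\label{eq:pairs}
(K_{[n]},X),\qquad(K_{[n]},X^c),\qquad(K_I,K_{[n]\setminus I})\quad(\emptyset\neq I\subsetneq[n]).
\end{equation}
In particular $J(F)\leq L(F)\leq K_{[n]}$. We shall see that double extensions already decide whether $J$ and $L$ coincide.

\begin{lemma}\label{lem:Jnormal}
The subobject $J(F)$ is normal in $\wh X$. Consequently, for a fixed $n$, the equality $J(F)=L(F)$ holds for all $n$-fold extensions as soon as $J(F)=0$ implies $L(F)=0$ for all of them.
\end{lemma}

\begin{proof}
Write $J(F)=T_1\vee\dots\vee T_m$, where the $T_i$ are the commutators just listed. Expand $[J(F),X\vee B]$ by (H5). A term $[T_i,B]$ lies in $J(F)$ by (H3) and (H4). Every other term has an entry $T_i\leq K_{[n]}$ and a second entry contained in $X$. It therefore lies in $[K_{[n]},X]^+\leq J(F)$. So $J(F)$ is normal by (H6).

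By Lemma \ref{lem:images}(a) and (H2), we have $J(F/J(F))=0$ and $L(F/J(F))=L(F)/J(F)$. This gives the second assertion.
\end{proof}

\begin{theorem}\label{thm:binary}
For a semi-abelian category $\C$ and an object $B$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] For all normal precrossed submodules $K$ and $K'$ of a precrossed $B$-module $X$,
\[
[K,K',X\rtimes B]\leq\langle K\wedge K',X\rangle\vee\langle K,K'\rangle .
\]
\item[(ii)] A double extension in $\PXB$ is central if and only if
\[
\langle K_1\wedge K_2,X\rangle=0=\langle K_1,K_2\rangle .
\]
\item[(iii)] $L(F)=J(F)$ for every $n\geq1$ and every $n$-fold extension $F$ in $\PXB$.
\end{itemize}
If $\C$ satisfies \SH, these conditions hold for every $B$.
\end{theorem}

\begin{proof}
For a double extension we have $L(F)=J(F)\vee[K_1,K_2,\wh X]$. Any two normal precrossed submodules are the kernels of a double extension, namely the pushout of their cokernels. Thus (i) says that $L=J$ in dimension $2$. By Theorem \ref{thm:main} and Lemma \ref{lem:Jnormal}, this is equivalent to (ii). In particular (iii) implies (i). Under \SH, the equality $\langle K_1,K_2\rangle=0$ gives $[K_1,K_2]=0$ and then $[K_1,K_2]^+=0$, so (ii) holds.

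We now assume (i) and prove (iii) by induction. The case $n=1$ is immediate. Let $n\geq2$. By Lemma \ref{lem:Jnormal}, we may suppose that $J(F)=0$, and we must show that $L(F)=0$. By (i) and Proposition \ref{prop:peiffer},
\begin{equation}\label{eq:vanish}
[A,A']^+=0\quad\text{for every pair $(A,A')$ in \eqref{eq:pairs}.}
\end{equation}

View $F$ as an arrow $f$. Keep the notation of \eqref{eq:kp}, and put $N=K[p_1]$. By induction, $\Gamma(Eq[f])=J(Eq[f])$. Let $T$ be one of the commutators $[A,A']$ or $[A,A',B]$ whose join is $J(Eq[f])$. Decompose $A$ and $A'$ as in \eqref{eq:split}, and note that $\eps$ is the identity on $B$. Then (H5) and Lemma \ref{lem:basic}(a) give
\[
T\leq\eps(T)\vee[A\wedge N,A']^+\vee[A'\wedge N,A]^+ ,
\]
where the ambient object is now the object of arrows of the top vertex of $Eq[f]$.

The last two terms lie in $N$, on which $p_2$ is monic. The image under $p_2$ of each of the pairs $(A\wedge N,A')$ and $(A'\wedge N,A)$ is one of
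\[
(K_{[n]},X),\qquad(K_{[n]},X^c),\qquad(K_{I\cup\{n\}},K_{[n-1]\setminus I})\quad(I\subsetneq[n-1]).
\]
All these pairs occur in \eqref{eq:pairs}. By \eqref{eq:vanish}, both terms vanish, so $T\leq\eps(T)$.

It follows that $\Gamma(Eq[f])$ is contained in the image of $\eps$, which meets $N$ trivially. By \eqref{eq:kp}, we conclude that $L(F)=\Gamma(f)=0$.
\end{proof}

The last assertion of the theorem extends \cite[Theorem 4.1]{CDGM} from \UA\ to \SH\ and from $n=2$ to all $n$. For $B=0$ it gives back the binary criterion of \cite{RV12}, which served as the model for this reduction to dimension two.

For the examples, consider vector spaces over a field equipped with multilinear operations of arity at least $2$, subject to no identities. These form semi-abelian varieties. In them, $[A_1,\dots,A_m]$ is spanned by the values of the monomials whose arguments are taken from $A_1,\dots,A_m$, each $A_j$ being used at least once. This is clear for the summands of a coproduct of free algebras, where the monomials form a basis, and the general case follows by (H2).

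\begin{example}
Non-associative algebras satisfy \SH\ but not \UA, so Theorem \ref{thm:binary} applies to them while \cite{CDGM} does not.

Indeed, let $K$ and $K'$ be ideals of $E$ with $KK'=K'K=0$. A monomial with an argument from $K$ and another from $K'$ contains a product of an element of $K$ and an element of $K'$, in some order. Hence $[K,K',E]=0$, and \SH\ holds.

Now take the algebra with basis $a,b,w$ whose only non-zero product of basis vectors is $ab=w$. It is generated by the two subalgebras spanned by $a$ and by $b$. It acts on a one-dimensional abelian algebra trivially, and also by letting $w$ act on the left as the identity, all other actions of basis vectors being zero. These two actions agree on both subalgebras, so \UA\ fails.
\end{example}

\begin{example}
No commutator can be omitted from Corollary \ref{cor:ab}. We work with one $m$-linear operation $t_m$ for each $m\geq2$. Fix a partition $\{I_1,\dots,I_k\}$ of $[n]$, and let $X$ be one of the following algebras:
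\begin{itemize}
\item[(a)] for $k\geq2$, the algebra with basis $x_1,\dots,x_k,z$ and $t_k(x_1,\dots,x_k)=z$;
\item[(b)] for $k\geq1$, the algebra with basis $x_0,\dots,x_k,z$ and $t_{k+1}(x_0,\dots,x_k)=z$.
\end{itemize}
All other values of the operations on basis vectors are zero. For $i\in I_j$, let $K_i$ be the ideal spanned by $x_j$ and $z$. These ideals are spanned by subsets of one basis, so the quotients $F_S=X/\sum_{i\in S}K_i$ form an $n$-fold extension.

Consider a commutator of Corollary \ref{cor:ab} attached to a partition $\{J_1,\dots,J_m\}$. It is non-zero exactly when each $x_j$ can be assigned to an entry containing it, in such a way that every entry is used. The entry $K_{J_l}$ contains $x_j$ only if $j\geq1$ and $J_l\subseteq I_j$. Different blocks $J_l$ must then lie in different blocks $I_j$, which forces the two partitions to coincide. An entry $X$ must then be present in case (b) and absent in case (a).

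So the only non-zero commutator is $[K_{I_1},\dots,K_{I_k}]$ in case (a), and $[K_{I_1},\dots,K_{I_k},X]$ in case (b). In particular, for $n=k=2$, case (b) gives a non-central double extension with $J(F)=0$. Unlike the criterion for one-fold extensions, the criterion of \cite{CDGM} for double extensions therefore does require a hypothesis, and condition (i) of Theorem \ref{thm:binary} is the exact one.
\end{example}

\section{The higher homology objects}

Assume in this section that $\PXB$ has enough regular projectives, as it does when $\C$ is a variety. An \emph{$n$-fold presentation} of $Y$ is an $n$-fold extension $F$ such that $F_{[n]}=Y$ and all the other vertices are projective. One obtains such a presentation by descending induction on $S$, choosing a projective $F_S$ that covers $\lim_{T\supsetneq S}F_T$.

For any $n$-fold extension $F$ with top vertex $X$, where $n\geq1$, we have $L(F)\leq K_{[n]}\wedge\langle X,X\rangle$ by \eqref{eq:decreasing} and Proposition \ref{prop:peiffer}. We may thus put
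\[
h(F)=\frac{K_{[n]}\wedge\langle X,X\rangle}{L(F)} .
\]
This is a precrossed module with zero structure morphism, and it depends functorially on $F$.

Hopf formulas in all degrees go back to Brown and Ellis \cite{BE}. Their independence of the presentation was established in the semi-abelian setting in \cite{EGV,E10}. Since $\PXB$ is in general not pointed, we include a proof, in the spirit of Everaert's direct approach \cite{E10}.

\begin{theorem}\label{thm:hopf}
Let $n\geq1$, and let $F$ be an $n$-fold presentation of a precrossed $B$-module $Y$, with top vertex $P$. Up to canonical isomorphism, the object
\begin{equation}\label{eq:hopf}
H_{n+1}(Y)=\frac{K_1\wedge\dots\wedge K_n\wedge\langle P,P\rangle}{\langle K_{[n]},P\rangle\vee\bigvee[K_{I_1},\dots,K_{I_k}]^+}
\end{equation}
does not depend on $F$. Here the join runs over the partitions of $[n]$ into at least two blocks. This object is functorial in $Y$, and it vanishes when $Y$ is projective. Under the conditions of Theorem \ref{thm:binary}, and in particular under \SH, the denominator equals $J(F)$.
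\end{theorem}

\begin{proof}
We proceed by induction on $n$. Let $F'$ be any $n$-fold extension.

We first note a lifting property. Suppose that a morphism $F\to F'$ is given on an upward closed set of vertices containing $[n]$. Then it extends to the whole cube. Indeed, at a maximal missing vertex $S$, we lift $F_S\to\lim_{T\supsetneq S}F'_T$ to $F'_S$, using that $F_S$ is projective, and we repeat.

Next, let $u,v\colon F\to F'$ agree at all the vertices containing a non-empty set $T$. We show that $h(u)=h(v)$, by induction on the size of $T$.

If $T$ is a singleton, we may assume by symmetry that $T=\{n\}$. Writing $F'$ as an arrow $f'$, we get a morphism $(u,v)\colon F^0\to Eq[f']$. We have
\[
K_{[n]}\wedge\langle P,P\rangle\leq\Gamma(F^0).
\]
For $n=1$ this is clear, since $\Gamma(F^0)=\langle P,P\rangle$. For $n>1$, the cube $F^0$ is an $(n-1)$-fold presentation of the projective object $F_{[n-1]}$, so $h(F^0)=0$ by induction, and the inequality follows. Hence $(u,v)$ maps $K_{[n]}\wedge\langle P,P\rangle$ into $\Gamma(Eq[f'])$.

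Let $q$ be the quotient by $L(F')=\Gamma(f')$. The arrows $qp_1$ and $qp_2$ agree on the image of $\eps$, and both vanish on $\Gamma(p_1)$. By \eqref{eq:kp} they agree on $\Gamma(Eq[f'])$. Thus $h(u)=h(v)$.

If $T$ has more than one element, write it as a disjoint union of non-empty sets $T_1$ and $T_2$. By the lifting property, there is a morphism $w\colon F\to F'$ that agrees with $u$ at the vertices containing $T_1$ and with $v$ at those containing $T_2$. Then $h(u)=h(w)=h(v)$.

Taking $T=[n]$, we find that any arrow $Y\to Y'$ lifts to given presentations, and that all its liftings induce the same arrow on $h$. This proves independence and functoriality. If $Y$ is projective, the constant cube on $Y$ is a presentation with all $K_i=0$, so $H_{n+1}(Y)=0$. The last assertion is Theorem \ref{thm:binary}.
\end{proof}

\begin{rem}
Under \UA, the cases $n=1$ and $n=2$ of \eqref{eq:hopf} are the formulas of \cite{CDGM} for $H_2$ and $H_3$.

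Suppose now that $\C$ is a semi-abelian variety. By \cite[Theorem 8.1]{EGV}, the $(n+1)$st comonadic homology object with coefficients in a Birkhoff reflector is computed from an $n$-fold presentation as follows: intersect $K_{[n]}$ with the kernel of the unit at the top vertex, and divide by the kernel of the centralization. For $B=0$, formula \eqref{eq:hopf} therefore computes comonadic homology with coefficients in abelianization, in every degree and in every semi-abelian variety, including that of loops. The same theorem applies to the semi-abelian variety $\RG$. There, by Proposition \ref{prop:graphs}, homology with coefficients in the reflector onto groupoids is given by $(K_{[n]}\wedge[P,P^c]^+)/\Gamma(F)$.
\end{rem}

\end{document}
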